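\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Minimal covering bodies and the limits of F\'ary's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A minimal covering body is a convex body whose lattice translates cover
space, while those of any smaller convex body do not. We show that,
unlike parallelohedra, these bodies have no finite classification in any
dimension $n\ge3$. In $\R^3$ they can have arbitrarily many vertices.
The centrally symmetric ones have infinitely many arithmetic contact
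types, and no finite list of periodic chains certifies all their
coverings. This decides the case left by the constructions of Lian and
Xue. We also find a centrally symmetric solid whose lattice covering
density is not attained by any inscribed parallelohedron. In the plane
we prove a weak form of F\'ary's lemma for arbitrary translates. It gives
the Bambah--Rogers conjecture up to the factor $2\pi/\sqrt{27}$.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that the translates of a convex body $K\subset\R^n$ by a lattice
$L$ cover space. How much of $K$ does the covering need? Call $K$ a
\emph{minimal covering body} for $L$ if no convex body properly contained
in $K$ covers by $L$. Every covering body contains a minimal one. A
description of the minimal bodies would thus reduce the calculation of
the lattice covering density
\[
 \theta^l(K)=\inf_{K+L=\R^n}\frac{\vol(K)}{\covol(L)}
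\]
to a problem about inscribed figures. We show that there is no finite
description by combinatorial types.

In the plane there is one. By a lemma of F\'ary~\cite{Fary} from 1950,
the minimal bodies are parallelograms and centrally symmetric hexagons,
and they tile. In higher dimensions the convex lattice tiles, or
\emph{parallelohedra}, are still few. Fedorov~\cite{Fed} found their five
combinatorial types in $\R^3$ in 1885, and Minkowski~\cite{Min} showed
in 1897 that in $\R^n$ they have at most $2(2^n-1)$ facets.

In 2014 Xue and Zong~\cite{XZ} gave, for each $n\ge3$, a lattice covering
by a centrally symmetric body that contains no parallelohedron for the
same lattice. Two papers of 2026 began the classification of the minimal
bodies. Codenotti, Freyer, and Krivoku\'ca~\cite{CFK} proved that they
are polytopes with at least $2n$ facets. Lian and Xue~\cite{LX}
independently proved that they are polytopes. They introduced the
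\emph{arithmetic contact type}, which records, up to one lattice
isomorphism, the sets
\[
 Z_K(p)=\{v\in L:p+v\in K\}
\]
at the vertices $p$ and the faces containing these contacts. They found
infinitely many such types among non-symmetric bodies in $\R^3$ and among
centrally symmetric bodies in $\R^4$. Their examples have eight and
sixteen vertices. Two finiteness questions remain. Is the number of
vertices bounded in each dimension? Are there only finitely many
arithmetic types of centrally symmetric bodies in $\R^3$?

\subsection{The number of vertices}
The answer to the first question is negative as soon as one leaves
the plane.

\begin{theorem}\label{thm:vertices}
For every $n\ge3$ there are minimal covering bodies for $\Z^n$ with
arbitrarily many vertices. In particular, their numbers of facets are
unbounded, and they have infinitely many combinatorial types.
\end{theorem}

Our body has different tiles at its top and bottom, as do the Cayley
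sums in~\cite{CFK}. Its vertices come from a Klein polygon of Fibonacci
numbers. Rubin~\cite{Rubin} used such polygons to produce integer hulls
with many faces.

\subsection{Centrally symmetric solids}
For the second question we use the covering criterion of Xue, which
arose in joint work with Lian. A finite nonempty set $F\subset L$ is
\emph{admissible} for $K$ if $\bigcap_{v\in F}(K+v)\ne\varnothing$.
A \emph{cycle} is a finite integer combination of oriented four-point
sets $[v_0,v_1,v_2,v_3]$ in $L\subset\R^3$, taken modulo translations,
whose oriented triangular faces cancel. Its \emph{degree} is the
corresponding combination of the numbers
$\det[v_1-v_0,v_2-v_0,v_3-v_0]/(6\covol L)$. It is admissible if all
its terms are. Then $K+L=\R^3$ if and only if some admissible cycle has
nonzero degree~\cite[Theorem~1.1]{Xue}.

The basic example is the \emph{Kuhn cycle} of a basis $b_1,b_2,b_3$.
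Its terms are the six positively oriented tetrahedra
$\{0,b_i,b_i+b_j,b_1+b_2+b_3\}$, $i\ne j$. A \emph{Kuhn representation}
of $K$ expresses it as the convex hull of translates of these six sets.
Every parallelohedron in $\R^3$ has one, and Lian and
Xue~\cite[Problem~1.4]{LX} asked which centrally symmetric minimal
bodies do. We show that some do not, and that finitely many further
cycles cannot account for the others. Define the \emph{height} of a
cycle to be the largest value of $|\det[u,v,w]|/\covol(L)$, where
$u,v,w$ are edge vectors of possibly different terms. The height is
invariant under lattice isomorphisms. The Kuhn cycle has height two.

\begin{theorem}\label{thm:symmetric}
For every integer $m\ge2$ there is a centrally symmetric minimal covering
body in $\R^3$ for which every admissible cycle of nonzero degree has
height at least $2m$. These bodies have no Kuhn representation, and they
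have infinitely many arithmetic contact types.
\end{theorem}

\begin{corollary}
No finite list of cycles of nonzero degree, taken up to lattice
isomorphism, contains an admissible cycle for every lattice covering of
$\R^3$ by a centrally symmetric convex body.
\end{corollary}

These statements concern all covering lattices. We do not decide whether
the Kuhn cycle suffices for the \emph{thinnest} covering by a symmetric
solid. Parallelohedra, however, do not suffice, even when their lattices
are free to vary.

\begin{theorem}\label{thm:tile}
There is a centrally symmetric polytope $C\subset\R^3$ such that
\[
 \theta^l(C)<\inf\{\vol(C)/\vol(P):P\subset C\text{ a parallelohedron}\}.
\]
\end{theorem}

\subsection{Arbitrary translates in the plane}
One may also try to extend F\'ary's lemma by dropping the lattice.
Let $\theta^t(K)$ be the least density of a covering by translates of $K$.
Bambah and Rogers~\cite{BR} conjectured in 1952 that
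$\theta^t(K)=\theta^l(K)$ in the plane. This holds for centrally symmetric
bodies~\cite{FT,BR}. Januszewski~\cite{Jan} proved it for triangles, and
Sriamorn and Xue~\cite{SX} for a class containing all quadrilaterals.
For general $K$, F\'ary's bound $\theta^l(K)\le3/2$ gives the conjecture
up to the factor $3/2$. We do not prove the conjecture, but we reduce
this factor. Write $|K|$ for area and $s(K)$ for the largest area of a
centrally symmetric convex subset of $K$.

\begin{theorem}\label{thm:plane}
Every planar convex body satisfies $\theta^t(K)\ge|K|/s(K)$. Hence
\[
 \theta^t(K)\le\theta^l(K)\le\frac{2\pi}{\sqrt{27}}\,\theta^t(K),
\]
and $\theta^t(K)=\theta^l(K)$ if $s(K)$ is attained by a polygon with at
most six sides.
\end{theorem}
The last condition holds, for instance, for every hexagon whose opposite
sides are parallel.

Section~\ref{sec:forced} identifies points and simplices that a covering
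cannot lose. Sections~\ref{sec:vertices}--\ref{sec:plane} prove the four
theorems in order.

\section{Points and simplices forced by a covering}\label{sec:forced}

\subsection{Private points}
Let $K+L=\R^n$. A point of $K$ is \emph{private} if it belongs to no other
translate, and \emph{essential} if it is a limit of private points.
A closed subset of $K$ that covers by $L$ must contain every private
point, and hence every essential point.

Each coset of $L$ meets $K$ in a finite set. The intersection of a nested
family of covering bodies in $K$ therefore still covers. By Zorn's lemma,
$K$ contains a minimal covering body~\cite[Proposition~2.1]{CFK}. This
body is a polytope~\cite[Theorem~1.1]{CFK}, and each essential extreme
point of $K$ is one of its vertices. If $K=-K$, the same use of Zorn's
lemma gives a body that is minimal among the origin-symmetric covering
bodies in $K$.

\subsection{A term common to all cycles}
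When four translates only just close a hole in $\R^3$, every cycle has
to use them.

\begin{lemma}\label{lem:forced}
Let $K+L=\R^3$, and suppose that $x$ lies in exactly four translates
$K+v_i$, $0\le i\le3$. Put $p_i=x-v_i$. Suppose that $n_0,\dots,n_3$
span $\R^3$, sum to zero, and satisfy
\[
 n_i\cdot y\le n_i\cdot p_i\quad(y\in K),\qquad
 n_i\cdot p_j<n_i\cdot p_i\quad(j\ne i).
\]
Then the $p_i$ are essential, and $\sigma=\{v_0,v_1,v_2,v_3\}$ is a term
of every admissible cycle of nonzero degree.
\end{lemma}
\begin{proof}
Any three of the $n_i$ are independent. Given $i$, choose $d$ with
$n_j\cdot d>0$ for $j\ne i$. For small $t>0$, only $K+v_i$ can contain
$x+td$. Thus $p_i+td$ is private and $p_i$ is essential.

Let $K'\supset K$ be the part of the closed $\eta$-neighbourhood of $K$
in the four half-spaces $n_i\cdot y\le n_i\cdot p_i$. For small $\eta>0$,
the point $x$ lies in the same four translates of $K'$ and is interior to
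none. Near $p_i$ the body $K'$ agrees with the $i$th half-space. Hence
any three of these four translates have a common interior point.

Suppose that an admissible cycle of nonzero degree omits $\sigma$. Let
$X$ be the abstract simplicial complex formed by its terms, their faces,
and their lattice translates. Then $\sigma\notin X$. We use the map
from~\cite[Section~2.3]{Xue}. For $F\in X$ choose
$x_F\in\bigcap_{v\in F}(K'+v)$ with $x_{F+w}=x_F+w$, taking an interior
point of the intersection whenever there is one. Send the barycentre of
$F$ to $x_F$ and extend affinely on the barycentric subdivision. The
straight-line homotopy to the simplexwise affine map fixing the lattice
vertices commutes with $L$. So the induced map to $\R^3/L$ takes the
cycle to a nonzero multiple of the fundamental class. A punctured torus
has no third homology, and therefore the map is onto.

It follows that $x$ is a convex combination of $x_{F_0},\dots,x_{F_k}$
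with positive weights, for some $F_0\subsetneq\dots\subsetneq F_k$ in $X$.
For $v\in F_0$ all these points belong to $K'+v$. Thus $F_0\subset\sigma$,
and the inclusion is proper. Then $x_{F_0}$ is interior to $K'+v$, and
so is $x$. This is a contradiction.
\end{proof}

\section{Minimal bodies with many vertices}\label{sec:vertices}
We stack two prisms whose bases are different fundamental parallelograms
of $\Z^2$. Between consecutive layers the edges of the two tilings cross
many times. We cut grooves along these edges, making them just meet at
many of the crossings.

\subsection{A convex broken line}
Put $U_0=0$, $U_1=1$ and $U_{k+1}=3U_k-U_{k-1}$. Fix $N\ge3$ and write
\[
 m=U_N,\qquad c=U_{N-1},\qquad v_k=(U_k,U_{N-k})\quad(0\le k\le N).
\]
For $N=4$ these points are $(0,21),(1,8),(3,3),(8,1),(21,0)$. Let $\psi$
be the function whose graph joins $v_0,\dots,v_N$, with its first and
last pieces continued linearly. The differences $U_{k+1}-U_k$ are
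positive and strictly increasing. Hence $\psi$ is decreasing and convex,
and its slope changes at each of $U_1,\dots,U_{N-1}$.

The vectors $v_0,v_1$ generate
$\Gamma=\{(i,j)\in\Z^2:j\equiv ci\pmod m\}$. Since
$v_{k+1}=3v_k-v_{k-1}$, so does every consecutive pair. A nonzero point
of $\Gamma$ in the positive quadrant is thus a nonnegative integer
combination of such a pair. It has the form $\lambda(\xi,\psi(\xi))$
with $\lambda\ge1$ and $0\le\xi\le m$. Consequently
\begin{equation}\label{eq:sail}
 j\ge\psi(i)\qquad\text{for }(i,j)\in\Gamma,\quad i,j\ge1.
\end{equation}

\subsection{Two prisms}
Consecutive $U_k$ are coprime, so $a=(c,m)$ belongs to a basis $a,a'$ of
$\Z^2$. We use both sets of coordinates $u=sa+s'a'=te_1+t'e_2$ on $\R^2$.
With $I=[1/(2m),1+1/(2m)]$, the parallelograms
\[
 Q^+=\{s\in I,\ 0\le s'\le1\},\qquad Q^-=\{t\in I,\ 0\le t'\le1\}
\]
both tile by $\Z^2$. For $M>0$ define concave functions on $\R^2$ by
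\[
 f=-\psi(ms)+M\min(s',1-s'),\qquad g=mt+M\min(t',1-t').
\]

\begin{lemma}\label{lem:roof}
If $M$ is large enough, then $f(u^+)+g(u^-)\ge0$ whenever
$u^\pm\in Q^\pm$ and $u^+-u^-\in\Z^2$.
\end{lemma}
\begin{proof}
On $I^2$ put $h(s,t)=mt-\psi(ms)$ and $D(s,t)=\dist(sa-te_1,\Z^2)$.
The function $D$ vanishes exactly when $(ms,mt)\in\Gamma$. At these
finitely many points $h\ge0$ by~\eqref{eq:sail}. Near each of them $D$ is
comparable to the distance from that point, and outside these
neighbourhoods it has a positive lower bound. As $h$ is Lipschitz,
$h\ge-M_0D$ on $I^2$ for some $M_0>0$.

Write $u^+=sa+s'a'$ and $u^-=te_1+t'e_2$. Rounding $s'$ and $t'$ to
integers gives
\[
 D(s,t)\le|a'|\min(s',1-s')+\min(t',1-t').
\]
Thus $M=M_0|a'|$ suffices.
\end{proof}

Fix such an $M$. For small $\varepsilon>0$ let $K$ be the convex hull of
the two polytopes
\[
\begin{aligned}
 P^+&=\{(u,z):u\in Q^+,\ 0\le z\le\tfrac12+\varepsilon f(u)\},\\
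 P^-&=\{(u,z):u\in Q^-,\ -\tfrac12-\varepsilon g(u)\le z\le0\}.
\end{aligned}
\]
Given $(u,z)$ with $0\le z\le1$, take $u^\pm\in Q^\pm$ congruent to $u$.
By Lemma~\ref{lem:roof}, either $(u^+,z)\in P^+$ or $(u^-,z-1)\in P^-$.
Hence $K+\Z^3=\R^3$.

Choose $\kappa>0$, independently of $\varepsilon$, so that
$\kappa|\min(s',1-s')|\le1/4$ on $Q^-$. For small $\varepsilon$ we have
$\varepsilon M<\kappa$, and every $(u,z)\in K$ satisfies
\begin{gather}
 -\tfrac12-\varepsilon g(u)\le z\le\tfrac12+\varepsilon f(u),
 \label{eq:roofs}\\
 z\le\tfrac12-\varepsilon\psi(ms)+\kappa\min(s',1-s').\label{eq:side}
\end{gather}
Indeed, these inequalities define convex sets and hold on both $P^+$
and $P^-$.

\subsection{The essential vertices}
\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
For $1\le k\le N-1$ put $(s_k,t_k)=v_k/m$ and
\[
 z_k=\tfrac12-\varepsilon mt_k,\qquad p_k=(s_ka,z_k)\in P^+.
\]
We show that all the $p_k$ are essential vertices when $\varepsilon$
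is small.

\emph{They are vertices.}
Let $\ell$ be either affine piece of $\psi$ at $U_k$, and let $\gamma$ be
$\varepsilon M$ or $\kappa$. By~\eqref{eq:roofs} and~\eqref{eq:side},
the inequality $z\le\frac12-\varepsilon\ell(ms)+\gamma s'$ holds on $K$.
All four inequalities are equalities at $p_k$, and their normals
span $\R^3$.

\emph{They are essential.}
As $\varepsilon\to0$, the body $K$ tends to a polytope in $|z|\le1/2$
with top face $Q^+\times\{1/2\}$ and bottom face $Q^-\times\{-1/2\}$.
Since $s_ka\equiv t_ke_1\pmod{\Z^2}$ and $s_k,t_k$ are interior to $I$,
the limit of $p_k$ lies in exactly four translates of this polytope.
For small $\varepsilon$, the only points of $p_k+\Z^3$ that can lie in
$K$ are therefore
\begin{equation}\label{eq:four}
 p_k,\qquad p_k+(a',0),\qquad (t_ke_1,z_k-1),\qquad (t_ke_1+e_2,z_k-1).
\end{equation}
Choose $d=\pm e_1$ with positive $s'$-coordinate $\rho$. Add
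$\tau(d,-\kappa\rho/2)$ to these four points, with $\tau>0$ small.
At the second point $s'$ becomes $1+\rho\tau$, and the right side
of~\eqref{eq:side} becomes $z_k-\kappa\rho\tau+O(\varepsilon\tau)$.
At the last two points $t'$ is unchanged, so the lower bound
in~\eqref{eq:roofs} falls by at most $\varepsilon m\tau$. Each height
falls by $\kappa\rho\tau/2$. For small $\varepsilon$ all three points thus
leave $K$. Since $K$ covers, the first point stays in $K$ and is private.

Every minimal covering body in $K$ consequently has at least $N-1$
vertices. For $n>3$ the points $(p_k,0)$ are essential vertices of
$K\times[0,1]^{n-3}$, and the same conclusion follows.
\end{proof}

\section{Symmetric bodies with cycles of large height}\label{sec:symmetric}

\subsection{A prism and two steep parallelograms}
Fix $m\ge2$ and put $\delta=1/(20m)$. In coordinates $(x,y,z)$, let $L$
have basis
\[
 e=(0,0,1),\qquad a=(2,0,\tfrac12),\qquad b=(1,3,\tfrac14).
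\]
In the $(x,z)$-plane take the hexagon and the parallelogram
\[
 H=\conv\{(\pm(1-\delta),\pm\tfrac12),\ (\pm(1+\delta),0)\},\qquad
 B=\{|x|\le\delta,\ |z-mx/\delta|\le\tfrac12\}.
\]
Let $C$ be the convex hull of copies of $H$ in the planes $y=\pm1$ and
copies of $B$ in the planes $y=\pm2$. Then $C=-C$. Substituting these
vertices shows that on $C$
\begin{equation}\label{eq:support}
\begin{aligned}
 2|x|+|y|+10\delta|z|&\le3+3\delta,&\qquad 3|x|+|y|&\le4+3\delta,\\
 |x|+3|y|&\le6+\delta,& |x|+4\delta|z|&\le1+\delta.
\end{aligned}
\end{equation}

The hexagon $H$ tiles by $(0,1)$ and $(2,\frac12)$, so $C+\Z e+\Z a$
covers the slab $|y|\le1$. For $0\le\tau\le1$ the section of $C$ at
$y=1+\tau$ contains $(1-\tau)H+\tau B$. Its chords in direction $e$ have
length at least one for
\[
 |x|\le r:=(1-\tau)(1-\delta)+\tau\delta.
\]
In the same plane, $C+b$ has such chords for $|x-1|\le1-r$. These two
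ranges cover $\R$ modulo $2$. Hence $C+L=\R^3$.

\subsection{Two forced terms}
Consider $q=(1-\delta,1,\frac12)$. A point of $(q+L)\cap C$ has $y=1$ or
$y=-2$. In the first case, \eqref{eq:support} leaves $x=1-\delta$ with
$z=\pm\frac12$, or $x=-1-\delta$ with $z=0$. In the second case the point
belongs to the face $B$, which forces $x=-\delta$ and $z=\frac14-m$.
Thus $q$ lies in exactly four translates, with the following data.
\[
\begin{array}{c|c|c}
 v_i&p_i=q-v_i&n_i\\ \hline
 0&(1-\delta,1,\frac12)&(2,1,10\delta)\\
 e&(1-\delta,1,-\frac12)&(2,1,-10\delta)\\
 a&(-1-\delta,1,0)&(-3,1,0)\\
 b+me&(-\delta,-2,\frac14-m)&(-1,-3,0)
\end{array}
\]
The $n_i$ span $\R^3$ and sum to zero. By~\eqref{eq:support}, $n_i$ is an
outer normal at $p_i$, and its values at the other three points are
smaller. Lemma~\ref{lem:forced} applies to $\sigma=\{0,e,a,b+me\}$.

The half-turn $R(x,y,z)=(-x,y,-z)$ preserves $C$. It also preserves $L$,
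since $Re=-e$, $Ra=-a$ and $Rb=b-a$. So the lemma applies as well to
$R\sigma=\{0,-e,-a,b-a-me\}$. Every admissible cycle of nonzero degree
has both terms, and
\begin{equation}\label{eq:height}
 |\det[a,\ b+me,\ b-a-me]|=2m\covol(L).
\end{equation}

\subsection{Passing to a minimal body}
\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $K\subset C$ be minimal among origin-symmetric covering bodies.
It contains the essential points $\pm p_i$ and $\pm Rp_i$. Hence it
contains both copies of $H$, and it contains the segment
\[
 S=[-(\delta,m-\tfrac14),\ (\delta,m-\tfrac14)]
\]
in each of the planes $y=\pm2$. We must show that $K$ is also minimal
among bodies without symmetry.

\emph{The half-lattice points.}
We claim that each coset of $L$ in $\frac12L$ either meets the interior
of $K$ or contains no extreme point of $K$. For $|y|\le1$ the sections
of $K$ contain $\conv(H\cup S)$, so $0$ and $e/2$ are interior points.
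By~\eqref{eq:support}, the cosets of $a/2$ and $(a+e)/2$ meet $C$ only
at $(\pm1,0,\pm\frac14)$. Each of these points is the midpoint of a
segment joining the two copies of $H$.

The other four cosets each contain a translate of $\Z e$ on one of the
lines $(x,y)=(\pm\frac12,\frac32)$. These lines pass through the interior
of the projection of $K$ along $e$. The section at $y=\frac32$ contains
$(H+S)/2$, whose chord at $x=\frac12$ includes the heights
$(m+\frac14)/2$ and $-(m-\frac14)/2$. This chord and its opposite have
length at least $m>1$. The four cosets therefore meet the interior of $K$.

\emph{Removing two caps.}
Suppose that a convex body $K'\subsetneq K$ covers. Since $K$ is the
closed convex hull of its exposed points, some exposed point $w$ lies
outside $K'$. An open half-space cuts from $K$ an arbitrarily small cap
$W\ni w$ disjoint from $K'$. Put $K''=K\setminus(W\cup-W)$.

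If $2w\notin L$, take $W$ so small that no point of $W$ is congruent to a
point of $-W$. Every point of $W$ has a representative in $K'$, and this
representative lies in $K''$. If $2w\in L$, the claim gives $v\in L$ with
$w+v$ interior to $K$. Then $W+v\subset K''$ for small $W$. In either case
symmetry supplies representatives for $-W$, so $K''$ covers. This
contradicts the choice of $K$.

\emph{Cycles and contacts.}
A cycle admissible for $K$ is admissible for $C$. If its degree is
nonzero, its height is at least $2m$ by~\eqref{eq:height}. A Kuhn
representation would give an admissible cycle of degree one and height
two, so none exists. Finally $q$ and $Rq$ are vertices of $C$, and hence
of $K$, with $Z_K(q)=-\sigma$ and $Z_K(Rq)=-R\sigma$. The largest
normalized determinant of three contact vectors depends only on the
arithmetic contact type. By~\eqref{eq:height} it is unbounded as $m$ grows.
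\end{proof}

\section{A perturbed truncated octahedron}\label{sec:tile}
Let $P$ be the truncated octahedron whose vertices are the permutations
of $(0,\pm1,\pm2)$. It is the Voronoi cell of
$L=4\Z^3+\Z(2,2,2)$ and has volume $32$. Its vertices fall into six
classes modulo $L$. Their negatives are translates of the six Delaunay
tetrahedra, which form a cycle of degree one. Two of the classes are
$\pm F$, where
\[
 F=\{(2,1,0),(-2,1,0),(0,-1,2),(0,-1,-2)\}.
\]
Put $u_p=\pm\varepsilon e_1$ for $p\in\pm F$, and $u_p=0$ at the other
vertices. Let $C_\varepsilon$ be the convex hull of the points $p+u_p$.
It is centrally symmetric. The cycle remains admissible, so
$C_\varepsilon+L=\R^3$. This is an instance of~\cite[Theorem~1.1]{LX}.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
A parallelohedron in $\R^3$ has at most $14$ facets. By compactness it
suffices to show that, for small $\varepsilon>0$, every polytope in
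$C_\varepsilon$ with at most $14$ facets has volume less than $32$.

Otherwise take such polytopes $P_\varepsilon$ of volume at least $32$
along a sequence $\varepsilon\to0$. They converge to $P$, since
$C_\varepsilon\to P$. Each of the $14$ facet planes of $P$ is a limit of
their facet planes. As $P$ is simple, $P_\varepsilon$ eventually has the
same combinatorial type, with vertices $p+u_p+d_p$ and
$d=\max_p|d_p|\to0$.

Triangulate each facet from the average of its vertices. The volume is
then a polynomial in the vertices. Its gradient $N_p$ at $p$ is the sum,
over the three regular facets at $p$, of the outer area vector divided
by the number of vertices of the facet. At $(2,1,0)$ this gives
$(\frac32,1,0)$. By symmetry $\sum_{p\in F}N_p=0$, and hence
\[
 \vol(P_\varepsilon)=32+\sum_pN_p\cdot d_p+O(\varepsilon^2+d^2).
\]
Since $P_\varepsilon\subset C_\varepsilon$, each $d_p$ is a nonnegative
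combination of the vectors $p'-p+u_{p'}-u_p$ with $p'\ne p$. Also
$N_p\cdot(p'-p)<0$ for these vertices. Thus $N_p\cdot d_p\le-c|d_p|$ for
a fixed $c>0$ and all small $\varepsilon$. The assumption on the volume
now gives $d=O(\varepsilon^2)$.

The hexagonal facet of $P$ in the plane $x+y+z=3$ has successive vertices
\[
 (2,1,0),\ (1,2,0),\ (0,2,1),\ (0,1,2),\ (1,0,2),\ (2,0,1).
\]
Their alternating sum is zero. The alternating sum of the corresponding
vertices of $P_\varepsilon$ is $2\varepsilon e_1+O(\varepsilon^2)$. This
vector is parallel to the facet containing them, whose unit normal tends
to $(1,1,1)/\sqrt3$. That is impossible for small $\varepsilon$.
\end{proof}

\section{Translative coverings of the plane}\label{sec:plane}
We use the following result of Fejes T\'oth and of Bambah and
Rogers~\cite{FT,BR}. If finitely many translates of a strictly convex
planar body cover a square, the square can be tiled by convex polygons
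that lie in distinct members of this family of translates. We add to the
area of each polygon a term that cancels across its sides. Write $V$ for
mixed area, so that $V(P,P)=|P|$.

\begin{lemma}\label{lem:plane}
Let $K$ be a convex polygon with no two sides parallel. There is a convex
polygon $N$ such that every convex polygon $P$ in a translate of $K$
satisfies
\begin{equation}\label{eq:plane}
 |P|+2V(P,N)-2V(P,-N)\le s(K).
\end{equation}
\end{lemma}
\begin{proof}
Choose the origin so that $M=K\cap(-K)$ has area $s(K)$. Of each pair of
opposite sides of $M$, exactly one lies on $\partial K$. The function
$x\mapsto|(K+x)\cap(-K)|$ has a maximum at zero. Its gradient there is the
sum of the outer unit normals of these sides, weighted by their lengths.
So this sum vanishes, and the sides can be assembled into a convex polygon
$N$. It has positive area because no two of them are parallel. Comparing
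sides and their supporting lines, we obtain
\[
 M=N+(-N),\qquad V(K,N)=V(M,N)=|M|/2.
\]
Put $\xi=V(M,N)-V(P,N)$. Monotonicity of mixed area and the
Rogers--Shephard inequality $|N+(-N)|\le6|N|$ give $0\le\xi\le3|N|$.

Minkowski's inequality $V(A,A)|N|\le V(A,N)^2$ also holds for the formal
difference $A=P-M$ of support functions. To see this, first add a small
multiple of $P+M$ to $N$. Then $A+tN$ is a convex polygon for large $t$,
and the inequality is unchanged on replacing $A$ by $A+tN$. Let the
added multiple tend to zero. We conclude that
\[
 |P|-2V(P,M)+|M|\le\xi^2/|N|\le4\xi=2|M|-4V(P,N).
\]
Substituting $V(P,M)=V(P,N)+V(P,-N)$ gives~\eqref{eq:plane}. The two
classical inequalities used here can be found in~\cite{Sch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take the origin inside $K$, and suppose that $k$ translates of $K$ cover
a square $Q$. Given $\eta>0$, choose
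$K\subset K_1\subset K_2\subset(1+\eta)K$, with $K_1$ strictly convex and
$K_2$ a polygon without parallel sides. Tile $Q$ by at most $k$ convex
polygons in translates of $K_1$, and apply Lemma~\ref{lem:plane} to $K_2$.
If $P$ has side lengths $\ell_j$ and outer unit normals $n_j$, then
\[
 2V(P,N)-2V(P,-N)=\sum_j\ell_j\bigl(h_N(n_j)-h_N(-n_j)\bigr),
\]
where $h_N$ is the support function. Summed over the tiling, these terms
cancel along every interior segment and between opposite sides of $Q$.
Hence $|Q|\le k(1+\eta)^2s(K)$. Letting $\eta\to0$ and taking large
squares gives $\theta^t(K)\ge|K|/s(K)$.

By the theorems of Sas~\cite{Sas} and Dowker~\cite{Dow}, a centrally
symmetric convex body of area $s(K)$ contains a centrally symmetric
polygon with at most six sides and area at least $s(K)\sqrt{27}/(2\pi)$.
Such a polygon tiles by a lattice. Thus
$\theta^l(K)\le(2\pi/\sqrt{27})|K|/s(K)$. If $s(K)$ is itself attained
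by such a polygon, then $\theta^l(K)\le|K|/s(K)\le\theta^t(K)$.
\end{proof}

\end{document}
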